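\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[Subpolynomial functions along primes]{A short proof of uniform distribution of subpolynomial functions along primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a subpolynomial function from a Hardy field. Bergelson, Kolesnik and Son proved that $f$ is uniformly distributed $\bmod\,1$ along the primes exactly when it is so along the integers, a property which Boshernitzan had characterized by a growth condition. We give a short proof of both results. It rests on a single exponential sum estimate, which follows from the Cauchy--Schwarz inequality and applies to polynomial and non-polynomial phases alike. The only non-elementary input from number theory is the Siegel--Walfisz theorem.
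\end{abstract}

\maketitle

\section{Introduction}

In \cite{BKS1}, Bergelson, Kolesnik and Son determined which Hardy field functions of polynomial growth are uniformly distributed (u.d.) $\bmod\,1$ along the set $\mathcal P$ of primes, and deduced a number of results on ergodic averages and sets of recurrence. The purpose of this note is to give a simpler proof of their theorem. We begin with its formulation.

\begin{Definition}
A field of germs at $+\infty$ of real functions is a \emph{Hardy field} if it contains the derivative of each of its elements. We write $f\in\mathbf U$ if $f$ lies in some Hardy field, and call $f$ \emph{subpolynomial} if $f(x)=O(x^k)$ for some $k$.
\end{Definition}

\begin{Theorem}[Theorem 1.6 in \cite{BKS1}; Theorem \ref{main} in Section 3]\label{intro}
Let $f\in\mathbf U$ be subpolynomial. Then each of the following statements implies the other two.
\begin{enumerate}
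\item The sequence $(f(n))_{n\in\mathbb N}$ is u.d.\ $\bmod\,1$.
\item The sequence $(f(p))_{p\in\mathcal P}$ is u.d.\ $\bmod\,1$.
\item $(f(x)-P(x))/\log x\to\pm\infty$ as $x\to\infty$, for every $P\in\mathbb Q[x]$.
\end{enumerate}
\end{Theorem}

The equivalence of (1) and (3) is due to Boshernitzan \cite{Bos2}. For polynomials, the implication $(3)\Rightarrow(2)$ goes back to Vinogradov and Rhin \cite{Rh}. An extension to weighted averages was obtained in \cite{BKS2}.

The proof in \cite{BKS1} is divided into four theorems, with further cases, and the bilinear sums coming from Vaughan's identity are estimated afresh in several ranges of growth. It uses the Kusmin--Landau inequality, a refined higher derivative test, Vinogradov's estimate for polynomial exponential sums over primes, the prime number theorem in progressions with an exceptional zero, and Boshernitzan's theorem. A more recent approach, taken for related problems in \cite{KT} and \cite{Fr}, is to replace $f$ by Taylor polynomials on short intervals and to quote uniformity estimates for the primes in such intervals \cite{MSTT} (see also \cite{MS}). This moves the difficulty into results that are considerably deeper than Theorem \ref{intro}.

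Of these tools we keep Vaughan's identity and, for primes in progressions, the Siegel--Walfisz theorem. The exponential sum estimates are all replaced by Lemma \ref{test}, which bounds
\[
\sum_{m,n}a_m\,b_n\,c(mn)\,e(F(mn)),\qquad c\ \text{periodic},
\]
in terms of the size of one mixed derivative $\partial_m^i\partial_n^jF(mn)$. If $f$ is far from every real polynomial, we take $F=f$, $i=1$ and $j$ large. Otherwise we subtract from $f$ a rational polynomial $R$ supplied by Dirichlet's theorem, and take $c=e(R)$ and $i=j$. In this way a Diophantine condition on the coefficients of a polynomial becomes a condition on the size of a derivative. When the lemma does not apply, $f-R$ varies so slowly that the Siegel--Walfisz theorem evaluates the sum over primes. Integers and primes are treated together, so the theorems of Boshernitzan and Rhin are reproved along the way.

Several of the ideas are borrowed. The division into major and minor arcs and into type I and type II sums is that of Vinogradov and Vaughan \cite{Va}. Separating the functions that lie within a power of $\log x$ of a polynomial is taken from \cite{BKS1}. Lemma \ref{test} is a form of Weyl--van der Corput differencing. For polynomial phases such differencing of bilinear sums is classical (see \cite{Hua, Har}), shifting by multiples of a period occurs in \cite{HB}, and oscillatory integrals are estimated through one mixed derivative in \cite{CCW}. What this note adds is a version of the test that covers all cases at once, and the reduction of the theorem to it.

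Section 2 contains a lemma on Hardy fields, the classical results that we quote, and the derivative test. In Section 3 we transfer the test to the primes and prove the theorem.

\subsection*{Notation}
\begin{enumerate}
\item $e(x)=\exp(2\pi\sqrt{-1}\,x)$, and $\E$ denotes the average over a finite set.
\item $Y\ll Z$ means $Y=O(Z)$, and $Y\asymp Z$ means $Y\ll Z\ll Y$. Estimates for germs are meant for large $x$.
\item $n\sim X$ means $X<n\le 2X$.
\item $\Lambda$, $\mu$, $\phi$ and $\tau$ are the von Mangoldt, M\"obius, Euler and divisor functions, and $*$ is Dirichlet convolution. Subscripts, as in $\mu_{\le V}$ or $\Lambda_{>V}$, restrict the support.
\item The \emph{denominator} of $R\in\mathbb Q[x]$ is the least $q\in\mathbb N$ with $qR\in\mathbb Z[x]$.
\item For $i,j\ge0$ we put $F_{i,j}(x)=x^i\big(x^jF^{(j)}(x)\big)^{(i)}$. By the chain rule,
\begin{equation}\label{chain}
\partial_m^i\partial_n^jF(mn)=m^{-i}n^{-j}F_{i,j}(mn).
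\end{equation}
\end{enumerate}

\section{Preliminaries}

\subsection{Derivatives of functions from Hardy fields}\mbox{}

Every $f\in\mathbf U$ lies in a Hardy field $\mathcal H$ that also contains the real constants, the real powers of $x$, and $\log x$ (see \cite{Bos1}). Each element of $\mathcal H$ is eventually monotone, and so has a limit in $[-\infty,\infty]$. In particular, quotients of non-zero elements have limits, and L'Hospital's rule gives, for $u,v\in\mathcal H$ with $v>0$,
\begin{equation}\label{hop}
u\ll v\ \text{ and }\ \lim_{x\to\infty}v(x)\in\{0,\infty\}\quad\Longrightarrow\quad u'\ll|v'|.
\end{equation}

\begin{Lemma}\label{hardy}
For subpolynomial $f\in\mathbf U$ there is $k\in\mathbb N$ such that one of the following holds.
\begin{enumerate}[(a)]
\item Both $u=f_{0,k}$ and $u=f_{1,k}$ satisfy $xu'\ll|u|$, and $\log^Ax\ll|u|\ll x^{k/2}$ for every $A$.
\item $f=P+g$, where $P\in\mathbb R[x]$ has degree at most $k$, $P(0)=0$, and there is $B\in\mathbb N$ such that $g^{(l)}\ll_l x^{-l}\log^Bx$ for all $l\ge1$.
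\end{enumerate}
\end{Lemma}

\begin{proof}
Take an odd $k$ with $f\ll x^{k/2}$. By \eqref{hop}, the functions $w=f_{0,k}=x^kf^{(k)}$ and $xw'=f_{1,k}$ are $O(x^{k/2})$.

Suppose that $w$ is not $O(\log^Bx)$ for any $B\in\mathbb N$. By integration the same is true of $xw'$, so $|u|/\log^Ax\to\infty$ for both choices of $u$ and every $A$. Eventually $|u|$ increases and $|u|x^{-k}$ decreases, that is, $0\le xu'/u\le k$. Thus (a) holds.

Otherwise $g=f$ satisfies the bound in (b) for $l=k$, and by \eqref{hop} for all $l\ge k$. If the bound holds for some $l\ge2$, then integration from $x$ to $\infty$ shows that $g^{(l-1)}$ is a constant plus $O(x^{1-l}\log^Bx)$. Subtracting a multiple of $x^{l-1}$ from $g$ removes the constant and leaves the higher derivatives unchanged. Doing this for $l=k,k-1,\dots,2$ gives (b).
\end{proof}

\subsection{Three classical lemmas}\mbox{}

The first lemma is Dirichlet's theorem on simultaneous approximation, applied to the coefficients of a polynomial.

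\begin{Lemma}[Dirichlet]\label{dir}
Let $P\in\mathbb R[x]$ have degree at most $k$, with $P(0)=0$, and let $Q\in\mathbb N$. Then $P=R+\sum_{l=1}^k\beta_lx^l$, where $R\in\mathbb Q[x]$ has denominator $q\le Q^k$ and $|\beta_l|\le1/(qQ)$ for all $l$.
\end{Lemma}

\begin{Lemma}[Vaughan \cite{Va}; see Ch.~24 in \cite{Dav}]\label{vau}
For $V\ge1$,
\[
\Lambda_{>V}=\mu_{\le V}*\log\,-\,(\mu_{\le V}*\Lambda_{\le V})*1\,+\,(\mu_{>V}*1)*\Lambda_{>V}.
\]
\end{Lemma}

\begin{Lemma}[Siegel--Walfisz; see Ch.~22 in \cite{Dav}]\label{sw}
Let $D>0$. If $x\ge2$, $q\le\log^Dx$ and $(a,q)=1$, then
\[
\sum_{n\le x,\ n\equiv a\,(\mathrm{mod}\,q)}\Lambda(n)=\frac{x}{\phi(q)}+O_D\Big(\frac{x}{\log^Dx}\Big).
\]
\end{Lemma}

We also use the elementary bounds $\sum_{m\le x}\tau(m)^2/m\ll\log^4x$ and $q/\phi(q)\le\tau(q)\ll_\epsilon q^\epsilon$.

\subsection{A mixed derivative test for exponential sums}\mbox{}

For a function of $h=(h_1,\dots,h_r)$, let $\Delta_s$ denote the operation of subtracting from it the same function with $h_s$ replaced by a new variable $h_s'$.

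\begin{Lemma}[Box norm inequality; cf.\ Appendix B in \cite{GT}]\label{box}
Let $\mathcal B$ be a product of $r$ non-empty finite sets and let $\Phi:\mathcal B\to\mathbb R$. For $1\le s\le r$, let $w_s:\mathcal B\to\mathbb C$ be bounded by $1$ and independent of $h_s$. Then
\[
\Big|\E_{h\in\mathcal B}\,e(\Phi(h))\prod_{s=1}^rw_s(h)\Big|^{2^r}\le\E_{h,h'\in\mathcal B}\,e(\Delta_1\cdots\Delta_r\Phi).
\]
\end{Lemma}

\begin{proof}
The Cauchy--Schwarz inequality in $(h_1,\dots,h_{r-1})$ removes $w_r$ and duplicates $h_r$. For fixed $h_r,h_r'$, what remains is an average of the same kind in $r-1$ variables, with phase $\Delta_r\Phi$. The lemma follows by induction and H\"older's inequality.
\end{proof}

From now on we write $\eta_r=2^{-r}/(r+1)$.

\begin{Lemma}\label{test}
Let $i\ge0$, $j\ge1$ and $r=i+j$. Let $F$ be a real $C^{r+1}$ function on $[X,3X]$ such that $u=F_{i,j}$ satisfies $|xu'|\le C|u|$ there. Suppose that $q\in\mathbb N$, $K\ge1$, $M\ge\frac12$, $N\ge qK^2$ and
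\begin{equation}\label{size}
K^{r+1}\le|u(X)|\le\frac{M^iN^j}{qK^r}.
\end{equation}
Let $a,b,c$ be sequences bounded by $1$, where $c$ has period $q$. If $i=0$, assume that $b\equiv1$. If $i\ge1$, assume that $M\ge K^2$. Then for every interval $I\subset(X,2X]$,
\[
S:=\sum_{\substack{m\sim M,\ n\sim N\\ mn\in I}}a_m\,b_n\,c(mn)\,e(F(mn))\ll_{r,C}MNK^{-\eta_r}.
\]
\end{Lemma}

\begin{proof}
We may assume that $K$ is large in terms of $r$ and $C$. Put $\delta=K^{-1/(r+1)}$ and $\lambda_0=q|u(X)|M^{-i}N^{-j}$. By \eqref{size} we have $K^r\le\delta K/\lambda_0\le M^iN^j/(qK^r)$. Hence we can choose real numbers
\[
H_1\in\Big[K,\frac N{qK}\Big],\qquad H_2,\dots,H_j\in\Big[K,\frac NK\Big],\qquad H_{j+1},\dots,H_r\in\Big[K,\frac MK\Big]
\]
such that
\begin{equation}\label{prod}
\lambda_0H_1\cdots H_r=\delta K=\delta^{-r}.
\end{equation}
Let $\mathcal B$ be the set of integer points of the box $\prod_s[0,H_s]$, and for $h$ in this box put
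\[
n_h=n+qh_1+h_2+\dots+h_j,\qquad m_h=m+h_{j+1}+\dots+h_r.
\]
For $(m,n)$ in the range of summation $\Omega$, the ratios $m_h/m$ and $n_h/n$ lie in $[1,1+r/K]$. In particular $m_hn_h\in[X,3X]$.

The set $\Omega$ meets each horizontal or vertical line in an interval, so a translation by $(O(M/K),O(N/K))$ changes it in $O(MN/K)$ points. Therefore
\[
S=\sum_{(m,n)\in\Omega}\sigma(m,n)+O\Big(\frac{MN}K\Big),
\]
where
\[
\sigma(m,n)=\E_{h\in\mathcal B}\,a_{m_h}b_{n_h}c(m_hn_h)\,e(F(m_hn_h)).
\]
It is enough to show that $|\sigma(m,n)|^{2^r}\ll\delta$ for each $(m,n)\in\Omega$.

Fix $(m,n)$ and let $\Phi(h)=F(m_hn_h)$. The hypothesis on $u'$ implies that $u$ has no zeros and that $|\log(u(y)/u(x))|\le C|\log(y/x)|$. So \eqref{chain} gives, throughout the box,
\[
\partial_1\cdots\partial_r\Phi=\lambda\big(1+O(1/K)\big),\qquad\text{where}\quad\lambda=\frac{q\,u(mn)}{m^in^j},\quad|\lambda|\asymp\lambda_0.
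\]
Integrating from $h_s'$ to $h_s$ in each variable and using \eqref{prod}, we get
\[
\Delta_1\cdots\Delta_r\Phi=\theta\,(h_1-h_1')+O(\delta),\qquad\text{where}\quad\theta=\lambda\prod_{s=2}^r(h_s-h_s').
\]
The factor $a_{m_h}c(m_hn_h)$ is independent of $h_1$, because $c$ has period $q$. The factor $b_{n_h}$ is independent of $h_r$ (it equals $1$ if $i=0$). Thus Lemma \ref{box} yields
\begin{equation}\label{geo}
|\sigma(m,n)|^{2^r}\le\E_{h_2,h_2',\dots,h_r,h_r'}\big|\E_{h_1}e(\theta h_1)\big|^2+O(\delta).
\end{equation}
By \eqref{prod} we have $\theta\ll\delta K/H_1\le\delta$, so $|\theta|\le\frac12$. Since $\delta H_s\ge1$, all but a proportion $O(\delta)$ of the tuples in \eqref{geo} satisfy $|h_s-h_s'|\ge\delta H_s$ for every $s\ge2$. For these tuples $|\theta|H_1\gg\delta^{r-1}\delta^{-r}=1/\delta$, and summing the geometric progression gives $\E_{h_1}e(\theta h_1)\ll\delta$. So the right side of \eqref{geo} is $O(\delta)$.
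\end{proof}

The test also gives a weak form of Hua's bound for complete sums (see Ch.~I in \cite{Hua}), which is all we need. For $R\in\mathbb Q[x]$ with denominator $q$, put
\[
G(R)=\frac1q\sum_{a=1}^qe(R(a)),\qquad G^*(R)=\frac1{\phi(q)}\sum_{\substack{1\le a\le q\\(a,q)=1}}e(R(a)).
\]

\begin{Lemma}\label{hua}
For each $k$, both $G(R)$ and $G^*(R)$ tend to $0$ as $q\to\infty$, uniformly over $R\in\mathbb Q[x]$ with denominator $q$, degree at most $k$ and $R(0)=0$.
\end{Lemma}

\begin{proof}
Let $q$ be large. Lemma \ref{dir} with $Q=\lfloor q^{1/(2k)}\rfloor$ gives $R=\tilde R+F$, where $\tilde R$ has denominator $\tilde q<q$. So $F\ne0$, and its leading term $\beta x^j$ has $j\ge1$ and $|\beta|\le1/(\tilde qQ)$. As $F_{0,j}=j!\,\beta x^j$, Lemma \ref{test} applies for all large $X$ with $i=0$, $c=e(\tilde R)$, $M=\frac12$, $N=X$ and $K=(Q/k!)^{1/k}$. Letting $X\to\infty$, we obtain $G(R)\ll_kq^{-\kappa}$, where $\kappa=\eta_k/(2k^2)<1/k$. This bound is trivial for bounded $q$.

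For $d\mid q$, the denominator of $R_d(x)=R(dx)$ divides $q/d$ and is at least $q/d^k$. By M\"obius inversion,
\[
G^*(R)=\frac q{\phi(q)}\sum_{d\mid q}\frac{\mu(d)}d\,G(R_d)\ll_k\tau(q)^2q^{-\kappa}\to0.\qedhere
\]
\end{proof}

\section{Uniform distribution}

We now prove the theorem stated in the introduction.

\begin{Theorem}\label{main}
For subpolynomial $f\in\mathbf U$, each of the sequences $(f(n))_{n\in\mathbb N}$ and $(f(p))_{p\in\mathcal P}$ is u.d.\ $\bmod\,1$ if and only if
\begin{equation}\label{cond}
\lim_{x\to\infty}\frac{f(x)-P(x)}{\log x}=\pm\infty\quad\text{for every }P\in\mathbb Q[x].
\end{equation}
\end{Theorem}

The first step is to turn Lemma \ref{test} into a derivative test for sums over primes. In this section $X$ is large and $L=\log X$.

\begin{Theorem}\label{primes}
Let $1\le i\le j$ and $A\ge54j/\eta_{2j}$. Let $c$ be a sequence bounded by $1$, with period $q\le X^{1/3}$. Let $F$ be a real $C^{i+j+1}$ function on $[X,3X]$ such that both $u=F_{0,j}$ and $u=F_{i,j}$ satisfy $|xu'|\le C|u|$ there, and
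\begin{equation}\label{window}
L^A\le|u(X)|\le\frac{X^{(i+j)/2}}{qL^A}.
\end{equation}
Then, for $\nu=1$ and for $\nu=\Lambda$,
\[
\sum_{n\sim X}\nu(n)\,c(n)\,e(F(n))\ll_{j,C}X/L.
\]
\end{Theorem}

\begin{proof}
Put $z(n)=c(n)e(F(n))$ and $K=L^{9/\eta_{2j}}$, so that $K^{6j}\le L^A$. Let $I\subset(X,2X]$ be an interval and let $|a_m|,|b_n|\le1$. We claim that
\begin{equation}\label{bil}
\sum_{mn\in I}a_mb_nz(mn)\ll XL^{-8}
\end{equation}
in each of the following situations:
\begin{enumerate}[(I)]
\item $a$ is supported on $[1,K^4]$ and $b\equiv1$;
\item $a$ and $b$ are supported on $(K^2,\infty)$.
\end{enumerate}

Split the sum into $O(L)$ non-empty pieces $m\sim M$, $n\sim N$, with $M$ and $N$ of the form $2^sK^2$, $s\in\mathbb Z$. Each piece has $M,N\ge\frac12$ and $X/4\le MN\le2X$. In (I) we have $M\le K^4$, so
\[
N^j/K^j\ge(X/K^6)^j\ge X^{(i+j)/2}/L^A.
\]
In (II) we may assume by symmetry that $K^2\le M\le N$. Since $i\le j$,
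\[
M^iN^j/K^{i+j}\ge(MN/K^2)^{(i+j)/2}\ge X^{(i+j)/2}/L^A.
\]
In both situations $N\ge\sqrt X/2\ge qK^2$. By \eqref{window}, Lemma \ref{test} applies, with the pair $(0,j)$ in (I) and the pair $(i,j)$ in (II). It bounds each piece by $O(XL^{-9})$, which proves \eqref{bil}.

The case $\nu=1$ is (I) with $a$ supported on $m=1$. For $\nu=\Lambda$ we apply Lemma \ref{vau} with $V=K^2$ and consider its three terms. In the first we write $\log n=\log(mn)-\log m$ and remove $\log(mn)$ by partial summation. In the second we use $|\mu_{\le V}*\Lambda_{\le V}|\le\log$. By (I), both contribute $O(XL^{-7})$.

The third term contributes $\sum_{mn\sim X}a_mb_nz(mn)$, where $m,n>K^2$, $|a_m|\le\tau(m)$ and $b_n\ll L$. The part with $\tau(m)\le L^6$ is $O(L^7\cdot XL^{-8})$ by (II). The remaining part is
\[
\ll XL\sum_{m\le2X}\frac{\tau(m)^2}{mL^6}\ll\frac XL.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
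Assume \eqref{cond}. We will show that, for $\nu=1$ and for $\nu=\Lambda$,
\begin{equation}\label{goal}
S_\nu(X):=\sum_{n\sim X}\nu(n)\,e(f(n))=o(X).
\end{equation}
By dyadic decomposition and partial summation, this implies that $e(f)$ has mean zero along $\mathbb N$ and along $\mathcal P$. Non-zero integer multiples of $f$ also satisfy \eqref{cond}, so Weyl's criterion then shows that both sequences are u.d.\ $\bmod\,1$.

Take $k$ from Lemma \ref{hardy} and put $A=54k/\eta_{2k}$. Implied constants may depend on $f$. If alternative (a) of that lemma holds, then \eqref{goal} follows at once from Theorem \ref{primes} with $F=f$, $c\equiv1$, $q=1$ and $(i,j)=(1,k)$.

So let $f=P+g$ and $B$ be as in alternative (b). For each $X$, Lemma \ref{dir} with $Q=\lceil L^{A+1}\rceil$ gives
\[
f=R+F,\qquad F(x)=\sum_{l=1}^k\beta_lx^l+g(x),\qquad|\beta_l|\le\frac1{qQ},
\]
where $R\in\mathbb Q[x]$ has denominator $q\le Q^k$. If $P\in\mathbb Q[x]$, we take $R=P$. Choose $j\in\{1,\dots,k\}$ for which $|\beta_j|(XL)^j$ is largest, and put $T=|\beta_j|X^j$. Then
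\begin{equation}\label{dom}
|\beta_l|X^l\le TL^{j-l}\qquad(1\le l\le k).
\end{equation}

\smallskip\noindent
\emph{Case I: $T\ge L^{A+B+1}$.} Let $i\in\{0,j\}$ and $u=F_{i,j}$. The operator $F\mapsto F_{i,j}$ multiplies each monomial $x^l$ by a constant, which is $0$ for $l<j$ and $i!\,j!$ for $l=j$. The functions $g_{i,j}$ and $x(g_{i,j})'$ are linear combinations of the $x^lg^{(l)}$ with $l\ge1$, and so are $O(L^B)$. By \eqref{dom}, on $[X,3X]$ we have
\[
u(x)=i!\,j!\,\beta_jx^j+O(T/L),\qquad xu'(x)\ll T.
\]
Hence $|u|\asymp T$ and $xu'\ll|u|$. Since $L^{A+1}\le T\le X^j/(qL^{A+1})$, Theorem \ref{primes} applies with $c=e(R)$ and the pair $(j,j)$. It gives $S_\nu(X)\ll X/L$.

\smallskip\noindent
\emph{Case II: $T<L^{A+B+1}$.} By \eqref{dom} there is $D>0$, depending only on $f$, such that $q\le L^D$ and $F'\ll L^D/X$ on $[X,2X]$. For $x$ in this interval, periodicity and Lemma \ref{sw} (with exponent $2D+1$) give
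\[
\sum_{n\le x}\nu(n)\,e(R(n))=\gamma x+O(XL^{-D-1}),
\]
where $\gamma=G(R)$ if $\nu=1$ and $\gamma=G^*(R)$ if $\nu=\Lambda$. (The prime powers that are not coprime to $q$ contribute $O(L^2)$.) By partial summation,
\[
S_\nu(X)=\gamma\int_X^{2X}e(F(x))\,dx+O(X/L).
\]
If $P$ has an irrational coefficient $\alpha$, then $q\alpha$ is within $1/Q$ of an integer. This forces $q\to\infty$ as $X\to\infty$, and so $\gamma\to0$ by Lemma \ref{hua}. If $P\in\mathbb Q[x]$, then $F=g$, and $x|g'(x)|\to\infty$ by \eqref{cond} and L'Hospital's rule. As $g'$ is monotone, integration by parts gives
\[
\int_X^{2X}e(g(x))\,dx\ll\frac1{|g'(X)|}+\frac1{|g'(2X)|}=o(X).
\]
Every large $X$ falls under Case I or Case II, so \eqref{goal} is proved.

\smallskip
Conversely, suppose that \eqref{cond} fails for some $P\in\mathbb Q[x]$, with denominator $q$. The limit in \eqref{cond} is then finite, so $g=q(f-P)$ satisfies $g'\ll1/x$ by \eqref{hop}. Hence there is $\epsilon>0$ such that, for all large $X$, we have $|g(x)-g(X)|\le\frac16$ on $J=(X,(1+\epsilon)X]$. For integers $n\in J$ it follows that
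\[
\operatorname{Re}\,e\big(qf(n)-g(X)\big)=\operatorname{Re}\,e\big(g(n)-g(X)\big)\ge\tfrac12.
\]
Therefore $|\sum_{n\in J}e(qf(n))|\gg X$ and, by the prime number theorem, $|\sum_{p\in J}e(qf(p))|\gg X/L$. By Weyl's criterion, neither sequence is u.d.\ $\bmod\,1$.
\end{proof}

\end{document}
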